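\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{tm}{Theorem}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\newcommand{\proj}{\mathbb P}
\newcommand{\oh}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}
\title{Relative canonical rings of families of curves over a base of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\to S$ be a flat proper family of curves of genus at least two, with $X$ regular and $\omega_{X/S}$ relatively nef. The dimension, characteristic and residue fields of $S$ are arbitrary. We prove that $\omega_{X/S}^{\otimes m}$ is relatively base point free for $m\ge2$, and that the relative canonical ring is generated in degree at most $4$ and related in degree at most $8$. We determine exactly when degree $4$ is needed; otherwise the bounds are $3$ and $6$. For arbitrary Gorenstein families there are no such bounds.
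\end{abstract}

\maketitle

\section{Introduction}

The canonical ring of a smooth curve of genus $g\ge2$ is generated in degree at most $3$. Reid's 1-2-3 conjecture \cite{reid} asks for the same bound, with relations in degree at most $6$, for the ring $\cR(f)=\bigoplus_{m\ge0}f_*\omega_{X/S}^{\otimes m}$ of a relatively minimal fibered surface $f\colon X\to S$. Over $\mathbb C$, Konno \cite{konno} proved the bound on generators with one exception: a multiple fiber with a $(-1)$-elliptic cycle in its canonical base locus needs a generator of degree $4$. For relations over $\mathbb C$, see also \cite{konno2}.

Lee \cite{lee} treated minimal regular models over any discrete valuation ring. He showed that $\omega_{X/S}^{\otimes m}$ is globally generated for $m\ge2$ and that $\cR(f)$ is generated in degree at most $5$. Gu \cite{gu} proved very ampleness on the canonical model for $m\ge3$ when the residue field is perfect, and left the imperfect case open. Related bounds for smoothable Gorenstein curves are in \cite{eno}. In his last section Lee notes that Konno's method fails over general fields, and asks for a theorem over bases of higher dimension.

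We settle these questions with optimal bounds (Theorem \ref{main}). The base may have any dimension, any characteristic (including mixed) and any residue fields. Besides Konno's exception there is exactly one other, and it occurs for wild fibers. We also show that the theorem fails if the hypotheses on the singularities of $X$ are replaced by ``Gorenstein with smooth generic fiber''.

The arguments of Konno, Lee and Gu use the intersection form on the components of a fiber, which is not available when $\dim S>1$. Our main ingredient is a substitute for Zariski's lemma on this form (Theorem \ref{zar}). It shows that the structure sheaf of a geometric fiber of the canonical model is semistable. The rest follows from Harder--Narasimhan filtrations and Koszul cohomology.

\section{Statement of the Problem}

\subsection{Settings}\label{set}
A \emph{curve} is a projective scheme of pure dimension one over a field, without embedded points, possibly reducible and nonreduced. Its genus is $1-\chi(\oh)$. Our questions are local on the base. So let $S=\Spec\Lambda$ with $\Lambda$ a noetherian local ring, and let $k$ be an algebraic closure of its residue field. We assume the following.
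\begin{enumerate}
\item $f\colon X\to S$ is flat and proper, and $f_*\oh_X=\oh_S$.
\item $C=X\times_S\Spec k$ is a local complete intersection curve of genus $g\ge2$.
\item $X$ is regular at the generic points of the special fiber.
\item $\omega_C$ is nef.
\end{enumerate}
By (1), $C$ is connected. By (3) and flatness, $\Lambda$ is regular. If $X$ is regular, then (3) and the complete intersection condition are automatic. In particular the minimal regular models of \cite{lee} are included.

Write $\omega$ for the dualizing sheaf of the Gorenstein curve under discussion. For a coherent sheaf $G$ on it put
$$d(G)=\chi(G\otimes\omega)-\chi(G),\qquad \delta(G)=\chi(G\otimes\omega)+\chi(G).$$
These functions are additive, $\delta(\oh)=0$, and
$$\delta(G)\equiv d(G) \pmod 2,\qquad \delta(G\otimes\omega^m)=\delta(G)+2m\,d(G).$$
For a closed subscheme $B$, with ideal $I_B$ and support $|B|$, put $d(B)=d(\oh_B)$ and $\delta(B)=\delta(\oh_B)$. Thus $d(B)=\deg\omega|_B$. For divisors on a smooth surface, $\delta(B)=B\cdot(C-B)$. As in \cite{cfhr}, we use $\delta$ to measure connectedness: $C$ is \emph{$1$-connected} if $\delta(B)>0$ whenever $\emptyset\ne B\ne C$.

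\subsection{Object}
Let $\cR=\cR(f)$, $\bar X=\Proj\cR$ and $\bar C=\bar X\times_S\Spec k$. We will see that $\bar C$ is a Gorenstein curve with the same canonical ring as $C$. Let $U$ be the image of $\cR_1\otimes k$ in $H^0(C,\omega)=H^0(\bar C,\omega)$.

\begin{tm}\label{main}
In the setting of \S\ref{set} the following hold.

\textup{(i)} $\omega_{X/S}^{\otimes m}$ is globally generated for $m\ge2$, and $\cR_m$ defines a closed immersion $\bar X\to\proj(\cR_m)$ for $m\ge3$.

\textup{(ii)} $\cR$ is generated in degree $\le4$ and related in degree $\le8$.

\textup{(iii)} $\cR$ needs a generator of degree $4$ if and only if $\bar C$ contains
\begin{itemize}
\item[(a)] an integral curve $E$ of genus $1$ with $d(E)=1$ and $U|_E=0$, or
\item[(b)] a curve $D$ of genus $2$ with $d(D)=2$ such that $U\to H^0(\omega|_D)$ is not surjective.
\end{itemize}
Otherwise $\cR$ is generated in degree $\le3$ and related in degree $\le6$.

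\textup{(iv)} Neither \textup{(a)} nor \textup{(b)} occurs if $C$ is $1$-connected, for instance if $C$ has a smooth point.
\end{tm}

\subsection{Observation}
Completing $\Lambda$ does not change the completed local rings of $X$ along the special fiber, and the conclusions descend by faithful flatness. So we assume that $\Lambda$ is complete. An ample line bundle on the special fiber lifts to $X$, by the vanishing of $H^2$ and Grothendieck's existence theorem. We may therefore fix an embedding $X\subset\proj^n_S$.

\section{Lemmas}

Let $C\subset\proj^n_k$ be a local complete intersection curve, with ideal $I$ and normal bundle $N=(I/I^2)^\vee$. Components are taken with their reduced structure. Call $N$ \emph{semipositive} if each irreducible component of $C$ is the image of a smooth connected curve on which the pullback of $N^\vee$ has a filtration whose quotients are line bundles of degree $\le0$.

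The first lemma is in the spirit of the positivity used in Gabber's proof of the nonnegativity of intersection multiplicities \cite{ber}. We need the module $F\Omega_A$ of Frobenius--Witt differentials of a $\mathbb Z_{(p)}$-algebra $A$. It is an $A/pA$-module, compatible with localization, with the following properties \cite[Propositions 2.3, 2.5, 2.6, 2.10]{saito}. Here $F^*$ is pullback by absolute Frobenius.
\begin{itemize}
\item For an ideal $J$ and an $A/(J,p)$-algebra $A'$ there is a natural linear map $F^*(J/J^2\otimes A')\to F\Omega_A\otimes A'$. It is injective if $A$ is local, $J$ is its maximal ideal, $p\in J$ and $A'=A/J$.
\item For a smooth $A$-algebra $A'$ there is a natural exact sequence, which splits,
$$0\to F\Omega_A\otimes A'\to F\Omega_{A'}\to F^*(\Omega_{A'/A}/p)\to0.$$
\end{itemize}

\begin{lm}\label{normal}
Under \textup{(1)--(3)} of \S\ref{set}, the normal bundle of $C$ in $\proj^n_k$ is semipositive.
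\end{lm}

\begin{proof}
Put $\proj=\proj^n_S$ and let $\mathcal I$ be the ideal of $X$. Let $\nu\colon\tilde\Gamma\to C\to\proj$ be the normalization of a component, and let $\eta$ be the image of its generic point. By flatness, $\nu^*(\mathcal I/\mathcal I^2)=\nu^*N^\vee$. Both $\proj$ and $X$ are regular at $\eta$. Hence $\mathcal I\otimes\kappa(\eta)\to\mathfrak m_\eta/\mathfrak m_\eta^2$ is injective, where $\mathfrak m_\eta\subset\oh_{\proj,\eta}$.

Suppose that $k$ has characteristic $p$. By the first property, $F^*\nu^*N^\vee\to\nu^*F\Omega_\proj$ is generically injective, hence injective. By the second there is an exact sequence
$$0\to(F\Omega_\Lambda\otimes k)\otimes_k\oh_{\tilde\Gamma}\to\nu^*F\Omega_\proj\to F^*\nu^*\Omega_{\proj/S}\to0.$$
So $F^*\nu^*N^\vee$ is an extension of a subsheaf of $\nu^*\oh(-p)^{n+1}$ by a coherent subsheaf of a free sheaf. Intersecting with coordinate flags gives the required filtration. Since $k$ is perfect, $F$ becomes a finite $k$-morphism after twisting the $k$-structure of its source.

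In characteristic zero, $\mathfrak m_\eta/\mathfrak m_\eta^2\to\Omega_{\proj/\mathbb Q}\otimes\kappa(\eta)$ is injective. The same argument then applies with $\Omega_{\proj/\mathbb Q}$ and without $F$.
\end{proof}

For the rest of this section, $k$ has characteristic $p>0$ and $N$ is semipositive. For a power $q$ of $p$, let $T_q$ be the quotient of $\operatorname{Sym}N^\vee$ by the $q$-th powers of the local sections of $N^\vee$. It is a locally free $\oh_C$-algebra of rank $q^{n-1}$. For a component $\Gamma$, let $e_\Gamma=\deg N|_\Gamma\ge0$, and let $m_\Gamma$ denote length at the generic point of $\Gamma$.

\begin{lm}\label{mono}
Let $\nu\colon\tilde\Gamma\to\Gamma$ be the normalization of a component, and let $Q$ be a locally free quotient algebra of $\nu^*T_q$. Then $\deg Q\ge-\frac q2\,e_\Gamma\rk Q$.
\end{lm}

\begin{proof}
A finite pullback multiplies $\deg Q$ and $\deg\nu^*N$ by the same factor. So we may assume that $\nu^*N^\vee$ has a flag of subbundles whose successive quotients are line bundles $L_1,\dots,L_{n-1}$ of degree $\le0$.

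Take a local basis $x_1,\dots,x_{n-1}$ adapted to the flag. Order the monomials $x^a$, $a\in\{0,\dots,q-1\}^{n-1}$, lexicographically with $x_1<\dots<x_{n-1}$. The span of the monomials $\le x^a$ does not depend on the adapted basis. This filters $\nu^*T_q$, with quotients $L^a=\bigotimes L_j^{a_j}$. In the induced filtration of $Q$, the piece indexed by $a$ is $L^a$ or a torsion sheaf. Let $\Sigma$ be the set of $a$ of the first kind. Then
$$\#\Sigma=\rk Q,\qquad\deg Q\ge\sum_j\Big(\sum_{a\in\Sigma}a_j\Big)\deg L_j.$$
At the generic point, $\Sigma$ is the complement of the set of leading exponents of an ideal. So it meets each line parallel to the $j$-th axis in an initial segment. Therefore $\sum_{a\in\Sigma}a_j\le\frac q2\#\Sigma$, and the lemma follows.
\end{proof}

For a closed subscheme $B\subset\proj^n_k$, let $B^{[q]}$ be defined by the $q$-th powers of the equations of $B$.

\begin{lm}\label{bound}
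There is a constant $c$, independent of $q$, with the following property. Let $Z\subset C^{[q]}$ be a closed subscheme. For each component $\Gamma$, let $q_\Gamma\le q$ be a power of $p$ such that $Z\subset C^{[q_\Gamma]}$ at the generic point of $\Gamma$. Then
$$2\chi(\oh_Z)+\sum_\Gamma q_\Gamma\, m_\Gamma(\oh_Z)\,e_\Gamma\ \ge\ -c\,q^{n-1}.$$
\end{lm}

\begin{proof}
Fix a finite filtration of $\oh_C$ by ideals $J_i$ such that each $J_i/J_{i+1}$ has finite length or equals $\nu_*M_i$, with $M_i$ a line bundle on the normalization of a component. This is possible because a torsion free sheaf of rank one on a component contains some $\nu_*M$ with finite colength.

The algebra $\mathcal A=\bigoplus_j I^j\oh_Z/I^{j+1}\oh_Z$ is a quotient of $T_q$. It has the same Euler characteristic and generic lengths as $\oh_Z$. Put $\mathcal A_i=J_i\mathcal A/J_{i+1}\mathcal A$. This is a quotient of the $T_q$-module $(J_i/J_{i+1})\otimes T_q$.

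If $J_i/J_{i+1}$ has finite length, then $\chi(\mathcal A_i)\ge0$. Otherwise let $\Gamma$ be the component concerned. Modulo its subsheaf of finite length, $\mathcal A_i$ is $\nu_*(M_i\otimes Q)$, where $Q$ is the locally free quotient algebra of $\nu^*T_q$ determined by $\mathcal A_i$ at the generic point. The $q_\Gamma$-th powers of sections of $N^\vee$ vanish in $\mathcal A$ at that point, so $Q$ is a quotient of $\nu^*T_{q_\Gamma}$. Also $\rk Q=m_\Gamma(\mathcal A_i)\le q^{n-1}$. By Lemma \ref{mono},
$$\chi(\mathcal A_i)\ge\chi(M_i)\rk Q+\deg Q\ge-|\chi(M_i)|\,q^{n-1}-\tfrac12q_\Gamma\, m_\Gamma(\mathcal A_i)\,e_\Gamma.$$
Now sum over $i$.
\end{proof}

\section{Subschemes of the Special Fiber}

We now isolate a Chern character by iterating Frobenius, a method that goes back to Peskine--Szpiro and Roberts (see \cite{rob}).

\begin{tm}\label{zar}
Let $k$ be algebraically closed, and let $C\subset\proj^n_k$ be a connected local complete intersection curve with semipositive normal bundle. Then:
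\begin{itemize}
\item[(Z)] every nonempty closed subscheme $B\subset C$ has $\delta(B)\ge0$, and $\delta(B)=0$ implies $|B|=|C|$.
\end{itemize}
\end{tm}

\begin{proof}
Suppose first that $k$ has characteristic $p$. Riemann--Roch on $\proj^n$ and the formula $\omega=(\det N)(-n-1)$ give
$$2\chi(\oh_B)=2\ch_n(\oh_B)+(n+1)\sum_\Gamma m_\Gamma(\oh_B)\deg\Gamma,$$
$$\delta(B)=2\ch_n(\oh_B)+\sum_\Gamma m_\Gamma(\oh_B)e_\Gamma.$$
The first formula also holds for $B^{[q]}$. Frobenius is flat on $\proj^n$, and passing from $B$ to $B^{[q]}$ multiplies $\ch_n$ by $q^n$ and each $m_\Gamma$ by $q^{n-1}$. Hence
\begin{equation}\label{asym}
2\chi(\oh_{B^{[q]}})+\sum_\Gamma q\,m_\Gamma(\oh_{B^{[q]}})e_\Gamma=q^n\delta(B)+O(q^{n-1}).
\end{equation}
Lemma \ref{bound}, with all $q_\Gamma=q$ and $q\to\infty$, gives $\delta(B)\ge0$.

Now let $|B|\ne|C|$. Since $C$ is connected, some component $\Gamma_0$ meets $B$ at a point $x$ and is not contained in $|B|$. Fix a power $b$ of $p$ and put $Z=B^{[bq]}\cup\Gamma_0^{[q]}\subset C^{[bq]}$. The finite scheme $B^{[b]}\cap\Gamma_0$ has length at least $b$, because its ideal in $\oh_{\Gamma_0,x}$ lies in $\mathfrak m_x^b$. So $B^{[bq]}\cap\Gamma_0^{[q]}=(B^{[b]}\cap\Gamma_0)^{[q]}$ has length at least $bq^n$, and
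$$\chi(\oh_Z)\le\chi(\oh_{B^{[bq]}})+\chi(\oh_{\Gamma_0^{[q]}})-bq^n.$$
Apply Lemma \ref{bound} with $q_{\Gamma_0}=q$ and with $q_\Gamma=bq$ for the other components. Use \eqref{asym} for $B$ and for $\Gamma_0$, divide by $q^n$, and let $q\to\infty$. We get
$$b^n\delta(B)+\delta(\Gamma_0)\ge2b.$$
Taking $2b>\delta(\Gamma_0)$ shows that $\delta(B)>0$.

In characteristic zero, spread out $B\subset C\subset\proj^n$, the smooth curves covering the components, and the filtrations over a finitely generated subring of $k$. After localizing this subring, the hypotheses hold on all geometric fibers, and neither $\delta(B)$ nor the conditions $B\ne\emptyset$ and $|B|=|C|$ depend on the fiber. Take a fiber of positive characteristic.
\end{proof}

\begin{co}\label{ideal}
On a Gorenstein curve satisfying \textup{(Z)}, every nonzero ideal $J$ has $\delta(J)\le0$. If $\delta(J)=0$, then the support of $J$ is the whole curve.
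\end{co}

\begin{proof}
We have $\delta(J)=-\delta(\oh/J)\le0$. If equality holds, $\oh/J$ has no nonzero subsheaf of finite length, since the quotient by it would have $\delta<0$. So $\mathcal Ext^1(\oh/J,\oh)=0$, and $\mathcal Hom(J,\oh)$ is a quotient of $\oh$. It has the same support as $J$. By Serre duality its invariant $\delta$ equals $-\delta(J)=0$. Apply (Z).
\end{proof}

\section{Base Point Freeness}

Call a connected Gorenstein curve over $k$ \emph{good} if it has genus at least $2$, has nef $\omega$, and satisfies (Z). The curve of \S\ref{set} is good, by Lemma \ref{normal} and Theorem \ref{zar}. The next proof follows the method of \cite{cfhr} and uses parity as in \cite{gu}.

\begin{lm}\label{van}
Let $Z$ be a closed subscheme of a good curve, and let $m\ge2$. Then $H^1(I_Z\otimes\omega^m)=0$ if $Z$ is empty or a reduced point. The same holds if $\omega$ is ample and $\delta(Z)\le2m-2$.
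\end{lm}

\begin{proof}
Otherwise duality gives a nonzero map $I_Z\to\omega^{1-m}$. Write its kernel as $I_B$ and its image as $J\otimes\omega^{1-m}$, with $J$ a nonzero ideal. Then
$$\delta(Z)=\delta(B)-\delta(J)+2(m-1)d(J),\qquad \delta(B)\ge0,\quad\delta(J)\le0.$$
In all the cases of the lemma, $\delta(Z)\le2m-2$. This excludes $d(J)\ge2$. It also excludes $d(J)=1$, because then $\delta(J)$ is odd.

So $d(J)=0$, and $\omega$ is not ample. Corollary \ref{ideal} and parity give $\delta(J)\le-2$. Hence $Z$ is a point and $\delta(B)=0$. But $B\supset Z$ is nonempty and $d(B)=d(J)=0$, contrary to (Z).
\end{proof}

\begin{lm}\label{model}
Let $C$ be good, and put $\bar C=\Proj\bigoplus_mH^0(C,\omega^m)$. Then $\bar C$ is a good curve with ample dualizing sheaf and with the same canonical ring as $C$. If $C$ is $1$-connected, so is $\bar C$.
\end{lm}

\begin{proof}
By Lemma \ref{van}, $\omega^2$ and $\omega^3$ are globally generated. The Stein factorization of the product of the two resulting maps is a morphism $\pi\colon C\to\bar C$ with $\pi_*\oh_C=\oh_{\bar C}$ and $\omega_C=\pi^*L$, where $L$ is an ample line bundle. Since $H^1(\omega_C^m)=0$ for large $m$, we have $R^1\pi_*\oh_C=0$. By Grothendieck duality the dualizing complex of $\bar C$ is $R\pi_*\omega_C[1]=L[1]$. So $\bar C$ is a Gorenstein curve with $\omega_{\bar C}=L$, and the genus and canonical ring are unchanged.

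Let $\bar B\subset\bar C$ be a closed subscheme and $B=\pi^{-1}(\bar B)$. Locally over $\bar C$, both $I_B$ and $\oh_B$ are quotients of free sheaves, so $R^1\pi_*$ vanishes on them. Hence $\oh_{\bar B}\to\pi_*\oh_B$ is surjective. Its kernel has finite length, since $\pi$ is an isomorphism over a dense open set. Thus
$$\delta(\bar B)\ge\delta(\pi_*\oh_B)=\delta(B).$$
If $\bar B$ is nonempty, or is different from $\bar C$, or has smaller support than $\bar C$, then $B$ has the corresponding property. The remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $m\ge2$. Since $H^1(C,\omega^m)=0$, the module $\cR_m$ is free and
\begin{equation}\label{bc}
\cR_m\otimes k=H^0(C,\omega^m).
\end{equation}
By Lemma \ref{van}, the base locus of $\omega_{X/S}^{\otimes m}$ misses the special fiber, so it is empty. In particular $\cR$ is finitely generated and $\bar X$ is proper over $S$.

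By \eqref{bc}, the geometric special fiber of $\bar X$ is the curve $\bar C$ of Lemma \ref{model}. A subscheme of length two has $\delta=4$, so $\omega_{\bar C}^m$ is very ample for $m\ge3$ by Lemma \ref{van}. For these $m$, $\cR_m$ defines a morphism $\bar X\to\proj(\cR_m)$ which is a closed immersion on the special fiber. It is therefore a closed immersion.
\end{proof}

\section{Canonical Rings and Koszul Cohomology}

Until \S\ref{end} we write $C$ for $\bar C$. Thus $C$ is good and $\omega$ is ample. Put $R_m=H^0(\omega^m)$ and $R=\bigoplus R_m$. We call an integral curve $E\subset C$ of genus $1$ with $d(E)=1$ a \emph{$(-1)$-elliptic curve}. These are exactly the closed subschemes with $(d,\delta)=(1,1)$: by (Z), such a subscheme has no embedded or isolated points.

\subsection{Semistable sheaves}
For a pure one-dimensional sheaf $G$ put
$$\mu(G)=\frac{\delta(G)}{2d(G)}=\frac{\chi(G)}{d(G)}+\frac12.$$
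Stability for $\mu$ is the usual stability for the polarization $\omega$. We use the standard facts of \cite[Chapter 1]{hl}. Harder--Narasimhan and Jordan--H\"older filtrations exist. The semistable sheaves of a given slope form an abelian subcategory. There are no nonzero maps from a semistable sheaf to a semistable sheaf of smaller slope.

By (Z), $\omega^m$ is semistable of slope $m$. So a semistable sheaf has $H^0=0$ if $\mu<0$, and $H^1=0$ if $\mu>1$. The exact duality $G^\dagger=\mathcal Hom(G,\omega)$ on pure sheaves preserves $d$ and stability, replaces $\mu$ by $1-\mu$, and exchanges $h^0$ and $h^1$.

\begin{lm}\label{D}
The sheaf $\oh_C$ has a unique stable quotient $\oh_D$ of slope $0$. It has the following properties.

\textup{(1)} $|D|=|C|$, $d(D)$ is even, and $h^0(\oh_D)=1$. Every nonempty $B$ with $\delta(B)=0$ contains $D$. Every stable sheaf of slope $0$ with a nonzero section is isomorphic to $\oh_D$.

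\textup{(2)} For $m\ge2$, $R_m$ maps onto $H^0(\omega^m|_D)$, which has dimension $(m-\frac12)d(D)$.

\textup{(3)} If $d(D)=2$ and a nonzero section of $\omega|_D$ vanishes on a component $\Gamma$, then $\Gamma$ is $(-1)$-elliptic.
\end{lm}

\begin{proof}
Let $\oh_{D_1}$ and $\oh_{D_2}$ be two such quotients. Both have full support by (Z). So the cokernel $\oh_{D_1\cap D_2}$ of $\oh_C\to\oh_{D_1}\oplus\oh_{D_2}$ is nonzero, and it has slope $0$. Stability gives $D_1=D_1\cap D_2=D_2$. Now (1) follows from the facts above and parity, and (2) from Lemma \ref{van}.

In (3) we have $\Gamma\ne D$, so $d(\Gamma)=1$. The kernel $G$ of $\omega|_D\to\omega|_\Gamma$ has $d(G)=1$ and $\chi(G)=-\chi(\oh_\Gamma)$. The section generates a subsheaf $\oh_B\subset G$ of finite colength. By (Z), any subscheme with $d=1$ has $\chi\ge0$. Hence
$$0\le\chi(\oh_B)\le\chi(G)=-\chi(\oh_\Gamma)\le0.\qedhere$$
\end{proof}

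In particular, a subscheme with $(d,\delta)=(2,0)$ must be $D$. So the notation agrees with that of condition (b).

\subsection{Degrees five and higher}
Choose $u,v\in R_2$ without common zeros. Put $W=\langle u,v\rangle$ and $A=R/WR$. The exact sequences
\begin{equation}\label{kos}
0\to\omega^{m-4}\to W\otimes\omega^{m-2}\to\omega^m\to0
\end{equation}
show that the Koszul complex of $u,v$ on $R$ resolves $A$. They also identify $A_m$ with the kernel of $H^1(\omega^{m-4})\to W\otimes H^1(\omega^{m-2})$, which is Serre dual to $A_{5-m}$. The connecting map is $R$-linear. Hence $A_m=0$ for $m\ge6$, and there is a linear form $\tau$ on $A_5$ such that
\begin{equation}\label{pair}
A_m\times A_{5-m}\to k,\qquad(a,b)\mapsto\tau(ab),
\end{equation}
is a perfect pairing. Note that $A_1=R_1$, and that $A_0=R_0$ may be larger than $k$.

\begin{lm}\label{theta}
Let $J\ne0$ be an ideal generated by global sections. There is a surjection $\theta\colon J\to\oh_D$. If $a_i\in H^0(J)$ and $w_i\in R_2$ satisfy $\sum a_iw_i=0$ in $A_2$, then $\sum\theta(a_i)\,w_i|_D\in W|_D$.
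\end{lm}

\begin{proof}
Both $J$ and $\oh_C/J$ lie in the abelian category of slope $0$. A stable quotient of $J$ in this category is globally generated, so it is $\oh_D$. Write $\sum a_iw_i=bu+cv$ with $b,c\in R_0$. Tensor \eqref{kos} for $m=2$ with $\oh_C/J$. Since $H^0(\omega^{-2}\otimes\oh_C/J)=0$, we find $b,c\in H^0(J)$. Apply $\theta$, and recall that $H^0(\oh_D)=k$.
\end{proof}

\begin{pr}\label{five}
$R_m=R_2R_{m-2}$ for all $m\ge5$.
\end{pr}

\begin{proof}
Only $m=5$ remains. If $A_2A_3\ne A_5$, then \eqref{pair} gives $0\ne a\in R_0$ with $aA_2=0$. Lemma \ref{theta} for $J=a\oh_C$ gives $R_2|_D=W|_D$. But $\dim R_2|_D\ge3$.
\end{proof}

\subsection{Degree four}
We need an inequality of Clifford type for the quantity
$$\epsilon(G)=\delta(G)+2d(G)-4h^0(G)=3d(G)-2h^0(G)-2h^1(G).$$
The second expression shows that $\epsilon(G^\dagger)=\epsilon(G)$.

\begin{lm}\label{cliff}
Let $Y\subset C$ be a closed subscheme containing no subscheme with $(d,\delta)=(1,1)$ or $(2,0)$. If $G$ is a nonzero semistable $\oh_Y$-module with $0<\mu(G)<1$, then $\epsilon(G)>0$.
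\end{lm}

\begin{proof}
Replacing $G$ by $G^\dagger$ if necessary, assume $\chi(G)\le0$. We may also assume $h=h^0(G)>0$. Let $G'$ be the subsheaf generated by $H^0(G)$. By semistability, $\chi(G')\le0$ and $\delta(G')\le\delta(G)$.

Take a maximal chain $0=G_0\subsetneq G_1\subsetneq\dots\subsetneq G_l=G'$ of globally generated subsheaves. Every section of $G_i$ not in $G_{i-1}$ generates $G_i/G_{i-1}$. So $G_i/G_{i-1}\cong\oh_{Z_i}$ with $\emptyset\ne Z_i\subset Y$, and evaluation at a point of $Z_i$ embeds $H^0(G_i)/H^0(G_{i-1})$ in $k$. Thus $h^0(G_i)=i$ and $l=h$.

If $d(Z_i)=0,1,2,3$, then $\delta(Z_i)\ge2,3,2,1$ respectively, by (Z), parity and the hypothesis on $Y$. Therefore $2\delta(Z_i)+d(Z_i)\ge4$ in all cases. Equality holds only if $Z_i$ is a reduced point or has $(d,\delta)=(4,0)$. Summing over $i$,
$$4h\le2\delta(G')+d(G')=\delta(G')+2d(G')+2\chi(G')\le\delta(G)+2d(G).$$
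So $\epsilon(G)\ge0$.

Suppose that $\epsilon(G)=0$. Then $\chi(G')=0$, and in every maximal chain each $Z_i$ is a reduced point or has $d=4$ and $\chi=-2$. Some $Z_i$ must be a point, and $Z_1$ is not, since $G$ is pure. Choose the chain so that its first point, $Z_{i+1}$, comes as early as possible. The sheaf $Q=G_{i+1}/G_{i-1}$ is generated by the two-dimensional space $\Pi=H^0(G_{i+1})/H^0(G_{i-1})$.

If $0\ne s\in\Pi$ does not generate $Q$, then replacing $G_i$ by the preimage of $\oh s$ gives another maximal chain. By our choice $\oh s$ is not a point, so $d(\oh s)=4$ and $Q/\oh s$ is a point. Thus $Q/\oh s$ has length at most one for every nonzero $s\in\Pi$.

Take a closed point $y\in Z_i\setminus Z_{i+1}$. The sheaf $Q$ is cyclic at $y$, so some nonzero $s$ vanishes in $Q\otimes k(y)$. This $s$ generates $Q$ away from $y$. Hence $Q$ is a line bundle on its scheme-theoretic support $B\supset Z_i$. The morphism $B\to\proj^1$ defined by $\Pi$ has fibers of length at most one, so it is a closed immersion. This contradicts $\chi(\oh_{Z_i})=-2$.
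\end{proof}

In the next proof, the passage from a linear form to a rank two bundle is that of Green and Lazarsfeld \cite{gl}.

\begin{pr}\label{four}
For any subspace $U\subset R_1$, we have $UR_3+R_2R_2\ne R_4$ if and only if condition \textup{(a)} or \textup{(b)} of Theorem \ref{main} holds.
\end{pr}

\begin{proof}
Put $M=UR_3+R_2R_2$. Suppose (a) holds. By Lemma \ref{van}, $R_4$ maps onto the four-dimensional space $H^0(\omega^4|_E)$. Since $h^0(\omega^2|_E)=2$, the image of $M$ has dimension at most $3$.

Suppose (b) holds and (a) does not. If $U|_D=0$, then $\dim M|_D\le6<7=\dim R_4|_D$. Otherwise $h^0(\omega|_D)\ge2$, while $\chi(\omega|_D)=1$. By Lemma \ref{D}(1), $(\omega|_D)^\dagger\cong\oh_D$. So $h^0(\omega|_D)=2$ and $U|_D=kx$ for some $x$. By Lemma \ref{D}(3), the zero scheme $Z\subset D$ of $x$ is finite, of length two. Then $\dim R_2|_Z=3-2=1$, so $\dim M|_Z\le1$. But $\dim R_4|_Z=2$, because $H^1(\omega^3|_D)=0$.

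Now assume that neither (a) nor (b) holds. Then the base scheme $Y$ of $U$ satisfies the hypothesis of Lemma \ref{cliff}. Let $\lambda\in R_4^\vee=H^1(\omega^{-3})$ vanish on $M$, and let
$$0\to\omega^{-1}\to\cE\xrightarrow{\ \rho\ }\omega^2\to0$$
be the corresponding extension. We must show that it splits.

The connecting maps $R_2\to R_2^\vee$ and $R_1\to R_3^\vee$ of this sequence and of its twist by $\omega^{-1}$ are given by $\lambda$. Hence $h^0(\cE)=3g-3$, which says that $\epsilon(\cE)=0$. Also, every $x\in U$, viewed as a map $\omega\to\omega^2$, lifts to $\cE$.

Write $\cE_{\ge a}$ and $\cE_{>a}$ for the steps of the Harder--Narasimhan filtration. All slopes lie in $[-1,2]$, and the wedge product gives $\cE\cong\cE^\dagger$. Any map $\omega\to\cE$ lands in $\cE_{\ge1}$, so
\begin{equation}\label{base}
\rho(\cE_{\ge1})\supset I_Y\otimes\omega^2.
\end{equation}

\smallskip
\emph{Claim 1. $\cE_{>0}/\cE_{\ge1}$ is an $\oh_Y$-module.}

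All slopes of $(\cE_{>0})^\dagger$ are less than $1$, so the wedge product vanishes on $\cE_{\ge1}\times\cE_{>0}$. For local sections $s$ of $\cE_{\ge1}$ and $s'$ of $\cE_{>0}$, contracting $s\wedge s'=0$ with $\rho$ gives $\rho(s)s'=\rho(s')s$. The claim follows from \eqref{base}.

\smallskip
\emph{Claim 2. Each stable factor $G$ of $\cE$ has slope $-1$ or $2$, unless $d(D)=2$ and $G$ is $\oh_D$ or $\oh_D^\dagger$.}

If $-1\le\mu(G)<0$, then $\epsilon(G)=2(\mu(G)+1)d(G)\ge0$, with equality only for slope $-1$. If $\mu(G)=0$, then $d(G)$ is even. By Lemma \ref{D}(1), $\epsilon(G)=2d(G)-4h^0(G)\ge0$, with equality only if $G\cong\oh_D$ and $d(D)=2$. Slopes in $[1,2]$ are dual to these. If $0<\mu(G)<1$, then $\epsilon(G)>0$ by Claim 1 and Lemma \ref{cliff}. Since $h^0$ is subadditive, $0=\epsilon(\cE)\ge\sum_G\epsilon(G)$. So every $\epsilon(G)$ is zero, and the claim follows.

\smallskip
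By Claim 2 and self-duality, $d(\cE_{\ge1})=2g-2$. The map $\rho$ is injective on $\cE_{\ge2}$, because a nonzero kernel would be a subsheaf of $\omega^{-1}$ of slope $2$. If $\cE_{\ge2}=\cE_{\ge1}$, then $\cE_{\ge2}\to\omega^2$ is an isomorphism, and the extension splits.

Suppose instead that $H=\cE_{\ge1}/\cE_{\ge2}$ is nonzero. Then $d(D)=2$, and all stable factors of $H$ are $\oh_D^\dagger$. As (b) fails, $U|_D=H^0(\omega|_D)\ne0$. As (a) fails, Lemma \ref{D}(3) shows that $Y$ is finite. Comparing degrees in \eqref{base}, we see that $\rho$ is injective on $\cE_{\ge1}$.

Write $\rho(\cE_{\ge2})=I_B\otimes\omega^2$. Then $\delta(B)=0$ and $d(B)=d(H)>0$, so $B\supset D$. Moreover $H\subset\omega^2|_B$, and every element of $U$ maps $\omega|_B$ into $H$. Choose $x\in U$ vanishing on no component. Then $x\colon\omega|_B\to H$ is injective. It is an isomorphism, since both sheaves have the same $d$ and $\delta$. It follows that $U|_B\subset xH^0(\oh_B)$, and hence $\dim U|_D=1$.

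On the other hand, $\omega|_D$ is a stable quotient of slope $1$ of $\omega|_B\cong H$. So $\omega|_D\cong\oh_D^\dagger$ and $h^0(\omega|_D)=2$. Thus (b) holds, a contradiction.
\end{proof}

\subsection{Relations}
Put $\tilde R=\cR\otimes k$. Then $\tilde R_0=k$, the image of $\tilde R_1$ in $R_1$ is $U$, and $\tilde R_m=R_m$ for $m\ge2$. As in \cite{green,konno2}, we control relations by Koszul cohomology.

\begin{pr}\label{rel}
Let $e\in\{3,4\}$, and let $P\to\tilde R$ be a surjection from a graded polynomial ring whose variables have degrees between $1$ and $e$. Then its kernel $\mathfrak a$ is generated in degree $\le2e$.
\end{pr}

\begin{proof}
Let $m>2e$. Multiplying lifts gives a well-defined map
$$\beta\colon R_2\otimes R_{m-2}\to P_m/(P_+\mathfrak a)_m.$$
Every monomial of degree $m$ has a proper factor of degree at least $5$, obtained by removing a variable of least degree. By Proposition \ref{five}, this factor lies in $P_2P+\mathfrak a$. So $\beta$ is surjective.

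Let $K_m$ be the homology of
$$\textstyle\bigwedge^2R_2\otimes R_{m-4}\to R_2\otimes R_{m-2}\to R_m.$$
The map $\beta$ kills boundaries, so it induces a surjection $K_m\to(\mathfrak a/P_+\mathfrak a)_m$. This surjection kills $UK_{m-1}$, because a cycle of degree $m-1$ lifts to an element of $\mathfrak a_{m-1}$.

Write $R_2=W\oplus V$. Since the Koszul complex of $W$ resolves $A$, the group $K_m$ is also the homology of
$$\textstyle\bigwedge^2V\otimes A_{m-4}\to V\otimes A_{m-2}\to A_m,$$
compatibly with multiplication by $U$. Hence $K_m=0$ for $m\ge8$.

It remains to show that $K_7=UK_6$ when $e=3$. Since $A_6=A_7=0$, the pairing \eqref{pair} identifies the dual of $K_7/UK_6$ with the space of linear maps $a\colon V\to R_0$ such that, for all $w,w'\in V$,
$$a(w)w'=a(w')w\ \text{ in }A_2,\qquad a(w)U=0\ \text{ in }R_1.$$
Suppose $a\ne0$. Apply Lemma \ref{theta} to the ideal generated by $a(V)$, and choose $w$ with $\theta(a(w))\ne0$. The first equation shows that $u,v,w$ span $R_2|_D$, so $d(D)=2$. The second gives $U|_D=0$. Thus (b) holds. By Proposition \ref{four}, this contradicts $e=3$.
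\end{proof}

\subsection{End of the proof}\label{end}

\begin{proof}[Proof of Theorem \ref{main}(ii)--(iv)]
The statements on generators follow from Propositions \ref{five} and \ref{four} and Nakayama's lemma. Let $\mathfrak b$ be the kernel of a presentation of $\cR$ over $\Lambda$ with finitely many variables of degree $\le e$. Let $\mathfrak a$ be the kernel of the induced presentation of $\tilde R$. The map $\mathfrak b\otimes k\to\mathfrak a$ is surjective. It is bijective in degrees $\ge2$, where $\cR_m$ is free. So Proposition \ref{rel} and Nakayama's lemma give the statements on relations.

For (iv), suppose that $\delta(B)=0$ with $\emptyset\ne B\ne C$. Then both $\oh_B$ and $I_B$ have full support, by (Z) and Corollary \ref{ideal}, so $C$ has no smooth point.

Now let $C$ be $1$-connected. Then so is $\bar C$, which means that $D=\bar C$. Thus $h^0(\oh_C)=1$, and by semicontinuity $h^0(\omega)=g$ on every fiber of $f$. As $S$ is reduced, $f_*\omega_{X/S}$ commutes with base change. So $U=R_1$, and (b) fails.

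Let $E\subset\bar C$ be $(-1)$-elliptic, so that $\delta(I_E)=-1$. A nonzero map $I_E\to\oh_{\bar C}$ is injective. Indeed, otherwise its kernel and image would be nonzero proper ideals, each with $\delta\le-1$. Such a map also lands in $I_E$, since $\mathcal Ext^1(\oh_E,\oh_{\bar C})=0$ shows that it is locally multiplication by a function. So $\operatorname{Hom}(I_E,\oh_{\bar C})$ is a finite-dimensional algebra without zero divisors, and equals $k$.

By duality, $h^1(I_E\otimes\omega)=1=h^1(\omega)$. Since $H^1(\omega|_E)=0$, it follows that $R_1$ maps onto $H^0(\omega|_E)\ne0$. So (a) fails.
\end{proof}

\section{Remarks}

\subsection{}\label{wild}
Case (b) occurs for regular surfaces. Let $k$ have characteristic $p\ge3$. Let $D$ be an ordinary smooth curve of genus $2$, and let $\pi\colon D'\to D$ be a connected \'etale Galois cover with group $G=\langle\sigma\rangle$ of order $p$. Let $\sigma$ act on $k[[t]]$ by $t\mapsto t/(1+t)$. Following the usual construction of wild fibers, put
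$$X=(D'\times\Spec k[[t]])/G,\qquad S=\Spec k[[t]]^G.$$
The action on the product is free, so $X$ is regular. The special fiber is $pD$, and $\omega|_D=\omega_D$.

An element of $\cR_1$ is an invariant expression $(a_0+a_1t+\cdots)\,dt$ with $a_i\in H^0(\omega_{D'})$. Its restriction to $D$ is $a_0$. Since $\sigma(dt)=(1+t)^{-2}dt$, invariance gives
$$\sigma a_0=a_0,\qquad(\sigma-1)a_1=2a_0.$$
The kernel of $(\sigma-1)^2$ on $\pi_*\oh_{D'}$ is an extension of $\oh_D$ by $\oh_D$. Its class $\xi\in H^1(\oh_D)$ is nonzero because $D'$ is connected. The equations show that $\xi\cup a_0=0$. By Serre duality $U|_D\ne H^0(\omega_D)$, so a generator of degree $4$ is needed.

This fiber contains no elliptic cycle. The computation works equally well modulo $t^p$, so it applies to the canonical ring of the fiber itself. Hence the extension of Konno's list to all algebraically closed fields, stated in \cite[\S7.1]{lee}, needs this further exception.

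\subsection{}
All the bounds in Theorem \ref{main} are attained. The canonical system of a stable curve has a base point at each separating node. A smooth curve of genus $2$ is not embedded by $\omega^2$, and its canonical ring needs a generator of degree $3$. Degree $4$ is needed in \S\ref{wild}.

Finally, let $z$ be a minimal generator of $\tilde R$ of degree $e\in\{3,4\}$. Then $z^2\in WR_{2e-2}$. The resulting relation contains the monomial $z^2$, so it is a minimal relation of degree $2e$.

\subsection{}
One might hope to replace (2) and (3) of \S\ref{set} by the assumption that $X$ is Gorenstein with smooth generic fiber. This is impossible.

\begin{pr}
For every $a\ge2$ there is a flat projective family $X$ of Gorenstein curves of genus $4$ over $S=\Spec\mathbb C[[t]]$, with smooth connected generic fiber and ample $\omega_{X/S}$, such that every point of the special fiber is a base point of $\omega_{X/S}^{\otimes m}$ for $1\le m<a$. In particular, $\cR$ needs a generator of degree at least $a$.
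\end{pr}

\begin{proof}
Take an extension $0\to\oh(-2a)\to\oh(-1)^2\to\oh(2a-2)\to0$ on $\proj^1$ and multiply its class by $t$. This gives a bundle $\mathcal F$ on $\proj^1_S$ with generic fiber $\oh(-1)^2$ and special fiber $\mathcal F_0=\oh(-2a)\oplus\oh(2a-2)$.

A triple cover $\proj^1\to\proj^1$ makes the generic fiber of $\oh\oplus\mathcal F$ an algebra. For $l\gg0$, the subsheaf $\oh\oplus t^l\mathcal F$ is a subalgebra whose reduction modulo $t$ is $\oh\oplus\mathcal F_0$ with $\mathcal F_0^2=0$. Its spectrum $\mathcal Z$ is a flat family of Cohen--Macaulay curves with generic fiber $\proj^1$. Let $Z$ be its special fiber.

Let $x,y$ be coordinates on $Z_{\rm red}=\proj^1$. Let $L$ be the twist of $\oh_Z(1)$ by the class $\xi=x^{-a}y^{-a}\in H^1(\oh(-2a))\subset\operatorname{Pic}Z$. The obstruction to lifting $s\in H^0(\proj^1,\oh(m))$ to a section of $L^m$ is $m\xi s\in H^1(\oh(m-2a))$. It is nonzero if $s\ne0$ and $1\le m<a$. For these $m$, all sections of $L^m$ therefore vanish on $Z_{\rm red}$.

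Lift $L$ to a line bundle $\mathcal L$ on $\mathcal Z$, and put $\mathcal M=\omega_{\mathcal Z/S}\otimes\mathcal L^{-1}$. This sheaf is flat over $S$, with generic fiber $\oh_{\proj^1}(-5)$. A squarefree form of degree $10$, multiplied by a high power of $t$, defines a product $\mathcal M\otimes\mathcal M\to t\oh_{\mathcal Z}$. Put $X=\Spec(\oh_{\mathcal Z}\oplus\mathcal M)$.

The generic fiber of $X$ is a smooth hyperelliptic curve of genus $4$. The special fiber $C$ is the trivial square-zero extension of $Z$ by $\omega_Z\otimes L^{-1}$. Hence
$$\omega_C=\mathcal Hom_Z(\oh_C,\omega_Z)\cong L\otimes\oh_C$$
is invertible and ample. Its restriction to $Z\subset C$ is $L$, which proves the proposition.
\end{proof}

\subsection{}
We have not counted the generators of degree $4$ in cases (a) and (b); for fibered complex surfaces there is exactly one \cite{konno}. We also do not know whether Theorem \ref{main} holds if (3) is kept and the fibers are only assumed to be Gorenstein.

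\begin{thebibliography}{99}
\bibitem{ber} P. Berthelot, \emph{Alt\'erations de vari\'et\'es alg\'ebriques (d'apr\`es A. J. de Jong)}, S\'eminaire Bourbaki, Exp. 815, Ast\'erisque 241 (1997).
\bibitem{cfhr} F. Catanese, M. Franciosi, K. Hulek and M. Reid, \emph{Embeddings of curves and surfaces}, Nagoya Math. J. 154 (1999), 185--220.
\bibitem{eno} M. Enokizono, \emph{Slope inequality of fibered surfaces, Morsification conjecture and moduli of curves}, arXiv:2307.04311.
\bibitem{green} M. Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. 19 (1984), 125--171.
\bibitem{gl} M. Green and R. Lazarsfeld, \emph{On the projective normality of complete linear series on an algebraic curve}, Invent. Math. 83 (1986), 73--90.
\bibitem{gu} Y. Gu, \emph{On pluri-canonical systems of arithmetic surfaces}, arXiv:1409.0382.
\bibitem{hl} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.
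\bibitem{konno} K. Konno, \emph{1-2-3 theorem for curves on algebraic surface}, J. Reine Angew. Math. 533 (2001), 171--205.
\bibitem{konno2} K. Konno, \emph{Relations in the canonical algebras on surfaces}, Rend. Sem. Mat. Univ. Padova 120 (2008), 227--261.
\bibitem{lee} J. Lee, \emph{Relative canonical sheaves of a family of curves}, arXiv:math/0211274.
\bibitem{reid} M. Reid, \emph{Problems on pencils of small genus}, manuscript, 1990.
\bibitem{rob} P. Roberts, \emph{Multiplicities and Chern classes in local algebra}, Cambridge University Press, 1998.
\bibitem{saito} T. Saito, \emph{Frobenius--Witt differentials and regularity}, Algebra Number Theory 16 (2022), 369--391; arXiv:2008.04728.
\end{thebibliography}

\end{document}
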